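# The nilpotence of Frobenius for equations of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hartshorne–Speiser–Lyubeznik numbers of an affine algebra are bounded in terms of the number and the degrees of its equations, independently of the characteristic and of the number of variables. In particular they stay bounded under reduction modulo $p$. The same method bounds the denominators of $F$-jumping numbers.

## 1. Introduction

Frobenius acts on the local cohomology of every local ring of positive characteristic. Hartshorne and Speiser [HS] discovered that one iterate kills every class which is killed by some iterate, and Lyubeznik [Ly] removed their hypotheses. The least such iterate controls the Frobenius closure of parameter ideals [KS, HQ] and enters into bounds for the multiplicity [KZ]; see [MM] for a survey. Its existence comes from a chain condition, which says little about its size.

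Rings in this paper are Noetherian. The letter $p$ denotes a prime and $q$ a power of $p$. We write $F$ for Frobenius and for its action on local cohomology.

**Definition 1.1.** Let $(T,\mathfrak m)$ be a local ring of characteristic $p$. Its *Hartshorne–Speiser–Lyubeznik number* $\operatorname{HSL}(T)$ is the least $e$ such that, for all $i$, every $F$-nilpotent element of $H^i_{\mathfrak m}(T)$ is killed by $F^e$.

Reduction from characteristic zero raises the following problem.

**Question 1.2.** Let $R$ be a finitely generated $\mathbb Z$-algebra. Are the HSL numbers of the local rings of $R/pR$ bounded independently of $p$?

Mustață and Zhang [MZ] proved that they are for hypersurfaces, by comparing $F$-jumping numbers with the jumping numbers of multiplier ideals. To our knowledge the general case has remained open.

We answer Question 1.2 affirmatively, in a stronger form. If an algebra over a field is defined by $t$ equations of degree at most $\delta$, then the HSL numbers of its local rings are bounded by a function of $t$ and $\delta$ alone (Corollaries 3.3 and 3.4). We know of no earlier bound independent of the number of variables, even for hypersurfaces in a fixed characteristic. We also obtain uniform finite tests for the Frobenius closure and tight closure of parameter ideals in Cohen–Macaulay rings (Corollary 3.5). Finally, for each $p$, polynomials of degree at most $\delta$ in arbitrarily many variables have only finitely many $F$-pure thresholds (Corollary 3.7). The corresponding result of Blickle, Mustață and Smith [BMS] requires the number of variables to be fixed.

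The method has a parallel in Huneke's work on the saturation of Frobenius powers [Hu, Lemma 2.2 and Theorem 2.3]. He studies a subquotient killed by an ideal of large height. Its elements of large degree are controlled by that ideal, and those of small degree vanish because a coefficient would have negative degree. Both thresholds involve an exponent over which there is no control, but the exponent cancels when they are compared. We make a similar comparison, with the number of variables in the role of that exponent.

Two known ideas are used. The first is that $p^{-1}$-linear maps lower degrees, which goes back to Anderson [An] and was developed in [BMS, Bl, KMSZ]. Together with a dimension count, it already suffices when the number of variables is fixed. The second is the Ananyan–Hochster theorem on small subalgebras [AH], which we need only in Lemma 3.2. That theorem does not by itself reduce the problem to few variables. For example, $x_1^{p+1}+\dots+x_n^{p+1}=0$ is smooth away from the origin and is not $F$-injective at the origin, however large $n$ is.

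**Remark 1.3.** Let $S=K[x_1,\dots,x_n]$ with $K$ perfect of characteristic $p$. We write $F_*L$ for an $S$-module $L$ with scalars restricted along Frobenius. The module $F_*S$ is free over $S$, and $\operatorname{Hom}_S(F_*S,S)$ is freely generated over $F_*S$ by the trace map $\Phi$. This map sends $(x_1\cdots x_n)^{p-1}$ to $1$ and kills every other monomial with all exponents less than $p$. It takes a form of degree $m$ to zero or to a form of degree $(m+n)/p-n$.

## 2. The Main Theorem

In this section $K$ is algebraically closed of characteristic $p$ and $S=K[x_1,\dots,x_n]$ has the standard grading. Modules are finitely generated and $\mathbb Z$-graded. The unit ideal has infinite height. We bound the length of certain chains of submodules which are related by $p^{-1}$-linear maps. A definition and three lemmas come first.

**Definition 2.1.** An additive map $\kappa\colon Q\to Q'$ of $S$-modules is a *contraction* if $\kappa(s^pu)=s\kappa(u)$ for all $s\in S$ and $u\in Q$, and if for each homogeneous $u$ the element $\kappa(u)$ is zero or is homogeneous with
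$$\deg\kappa(u)+n\le\frac{\deg u+n}{p}.$$

The image of a contraction is a graded submodule. A composite of $c$ contractions satisfies the same two conditions with $p^c$ in place of $p$. A contraction $M\to M$ is also a contraction $M(s)\to M(s)$ for every $s\ge0$.

**Lemma 2.2.** *Let $y_1,\dots,y_{n-h}$ be linearly independent linear forms, and put $A=K[y_1,\dots,y_{n-h}]$. Suppose that $Q$ is generated over $A$ in degrees at most $a$. Let $\psi\colon Q\to Q'$ be a composite of $c$ contractions, and put $q=p^c$. Then $\psi(Q)$ is generated over $A$ in degrees at most*
$$\frac{a+h}{q}-h.$$

*Proof.* The ring $A$ is spanned over $A^q$ by the monomials $y^\alpha$ with all $\alpha_i<q$. So $\psi(Q)$ is generated over $A$ by the elements $\psi(y^\alpha u)$, where $u$ runs over homogeneous generators of $Q$. Such an element has degree at most
$$\frac{a+(q-1)(n-h)+n}{q}-n=\frac{a+h}{q}-h.\qquad\square$$

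Note that $n$ has cancelled. Taking $h=a=0$, we see that contractions preserve the property of being generated in degrees at most $0$.

**Lemma 2.3.** *Let $h,D\ge1$. Suppose that $Q$ is generated in degrees at most $0$ and is killed by an ideal $\mathfrak a$ of height at least $h$ which is generated by forms of degree at most $D$. If $\psi\colon Q\to Q'$ is a composite of $c$ contractions, then $\psi(Q)$ is generated in degrees at most $hD/p^c-h$.*

*Proof.* If $\mathfrak a=S$ then $Q=0$. Otherwise the forms of degree $D$ in $\mathfrak a$ generate an ideal with the same radical as $\mathfrak a$. Since $K$ is infinite, they include a regular sequence $g_1,\dots,g_h$. Complete it to a system of parameters of $S$ by linear forms $y_1,\dots,y_{n-h}$.

The complete intersection $S/(g_1,\dots,g_h,y_1,\dots,y_{n-h})$ vanishes in degrees greater than $h(D-1)$. Hence $S/(g_1,\dots,g_h)$, and therefore $Q$, is generated over $K[y_1,\dots,y_{n-h}]$ in degrees at most $h(D-1)$. Apply Lemma 2.2. $\square$

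For the rest of the section, $r$ and $C$ are positive integers, and $M$ is a module generated by at most $r$ elements whose degrees lie in $[-C,0]$. Put
$$\rho=r\binom{2C}{C},\qquad D=C\rho,\qquad c=\lfloor\log_2((C+1)D)\rfloor+1,\qquad B(r,C)=\rho+c.\tag{2.1}$$
None of these numbers depends on $n$ or $p$, and $p^c>(C+1)D$.

A *step* in $M$ is a pair $N'\subseteq N$ of graded submodules, both generated in degrees at most $0$. Two steps are *disjoint* if the larger module of one is contained in the smaller module of the other. The next lemma supplies the ideal needed in Lemma 2.3.

**Lemma 2.4.** *Let $N_i'\subseteq N_i$, for $0\le i\le\rho$, be pairwise disjoint steps in $M$. Let $P$ be a homogeneous prime of height at most $C$. Then there are an index $i$ and a form $\Delta\notin P$ of degree at most $D$ such that $\Delta N_i\subseteq N_i'$.*

*Proof.* Let $h$ be the height of $P$. Choose linear forms $y_1,\dots,y_{n-h}$ giving a Noether normalization of $S/P$, and put $A=K[y_1,\dots,y_{n-h}]$. Thus $P\cap A=0$. Extend these forms by $z_1,\dots,z_h$ to a basis of $S_1$.

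Let $m_k$ be the given generators of $M$. Let $V$ be the graded free $A$-module with one basis element for each expression $z^\beta m_k$ of degree at most $0$. Its rank is at most $r\binom{C+h}{h}\le\rho$. The natural $A$-linear map $\pi\colon V\to M$ is surjective in degrees at most $0$.

For a submodule $N$ generated in degrees at most $0$, let $L(N)\subseteq V$ be generated over $A$ by the homogeneous $v$ with $\deg v\le0$ and $\pi(v)\in N$. Then $L$ preserves inclusions, and $\pi(L(N))$ generates $N$ over $S$.

The $\rho+1$ intervals $[\operatorname{rank}L(N_i'),\operatorname{rank}L(N_i)]$ lie in $[0,\rho]$, have integer endpoints, and have disjoint interiors. So for some $i$ the modules $L(N_i')$ and $L(N_i)$ have the same rank $\sigma$. If $\sigma=0$, then $N_i=0$ and we take $\Delta=1$.

Otherwise choose $A$-linearly independent homogeneous elements $v_1,\dots,v_\sigma\in L(N_i')$ of degree at most $0$. Their coordinates are forms of degree at most $C$. Let $\Delta$ be a nonzero $\sigma\times\sigma$ minor of the matrix of coordinates. It is a form in $A$ of degree at most $C\sigma\le D$, and it is not in $P$.

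Every element of $L(N_i)$ is a linear combination of the $v_k$ over the fraction field of $A$. Cramer's rule gives $\Delta L(N_i)\subseteq L(N_i')$, and therefore $\Delta N_i\subseteq N_i'$. $\square$

**Theorem 2.5.** *Let $N_i'\subseteq N_i$, for $0\le i\le\rho+c$, be steps in $M$, and put $Q_i=N_i/N_i'$. Assume that*

1. *the steps with $0\le i\le\rho$ are pairwise disjoint, and*
2. *for each $i<\rho+c$, the module $Q_{i+1}$ is a sum of images of contractions $Q_i\to Q_{i+1}$.*

*Then $Q_{\rho+c}=0$.*

*Proof.* If $s$ kills $Q_i$ and $\kappa\colon Q_i\to Q_{i+1}$ is a contraction, then $s\kappa(u)=\kappa(s^pu)=0$. By (2),
$$\operatorname{Ann}Q_0\subseteq\operatorname{Ann}Q_1\subseteq\dots\subseteq\operatorname{Ann}Q_\rho.$$
Let $\mathfrak a$ be generated by the forms of degree at most $D$ which kill $Q_\rho$. By (1) and Lemma 2.4, no homogeneous prime of height at most $C$ contains $\mathfrak a$. So $\mathfrak a$ has height at least $h=C+1$.

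The module $Q_{\rho+c}$ is a sum of images of $Q_\rho$ under composites of $c$ contractions. By Lemma 2.3, it is generated in degrees at most
$$\frac{hD}{p^c}-h<1-h=-C.$$
On the other hand it is a subquotient of $M$, which vanishes in degrees less than $-C$. Hence it is zero. $\square$

**Corollary 2.6.** *Let $\kappa\colon M\to M$ be a contraction and put $B=B(r,C)$.*

1. *For all $e\ge B$ we have $\kappa^e(M)=\kappa^B(M)$.*
2. *If $N\subseteq M$ is a graded submodule generated in degrees at most $0$, then $\kappa^e(N)\subseteq N+\kappa(N)+\dots+\kappa^B(N)$ for all $e$.*

*Proof.* All the modules below are generated in degrees at most $0$, by Lemma 2.2.

For (1), use the steps $\kappa^{i+1}(M)\subseteq\kappa^i(M)$. They are pairwise disjoint, and $\kappa$ induces a surjective contraction from each quotient to the next. Theorem 2.5 gives $\kappa^{B+1}(M)=\kappa^B(M)$, which implies (1).

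For (2), put $T_i=N+\dots+\kappa^i(N)$ and use the steps $T_i\subseteq T_{i+1}$. Since $T_{i+1}=N+\kappa(T_i)$, the map $\kappa$ again induces surjective contractions between successive quotients. Thus $T_{B+1}=T_B$, and so $\kappa(T_B)\subseteq T_B$. $\square$

## 3. Application to the Nilpotence of Frobenius

To use the theorem we need modules which carry contractions and have few generators. The first proposition is the familiar duality between Frobenius actions and Cartier operators (compare [BB]), with the degrees recorded.

**Proposition 3.1.** *Let $S$ be as in Section 2, let $I$ be a homogeneous ideal, and put $R=S/I$ and $M=\operatorname{Ext}^j_S(R,S)$. There is a contraction $\kappa\colon M\to M$ with the following property. Let $P\supseteq I$ be a prime of height $h$, let $E$ be the injective hull of the residue field of $S_P$, and identify*
$$H^{h-j}_P(R_P)=\operatorname{Hom}_{S_P}(M_P,E)$$
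*by local duality. Then for all $g\in S$ and $e\ge0$, the kernel of $gF^e$ consists of the homomorphisms which vanish on $\kappa^e(gM)_P$.*

*Proof.* For a graded module $L$, grade $F_*L$ by dividing degrees by $p$. If $G$ is finite free, Remark 1.3 shows that $u\mapsto\Phi\circ u$ is a natural isomorphism
$$F_*\operatorname{Hom}_S(G,S)\cong\operatorname{Hom}_S(F_*G,S).$$
It takes a homomorphism $G\to S$ of degree $m$ to one of degree $(m+n)/p-n$. The functor $F_*$ takes free resolutions to free resolutions. We therefore obtain natural isomorphisms
$$\theta_L\colon F_*\operatorname{Ext}^j_S(L,S)\cong\operatorname{Ext}^j_S(F_*L,S)$$
with the same effect on degrees.

Frobenius is a degree-preserving $S$-linear map $R\to F_*R$. Let $\kappa$ be $\theta_R$ followed by the induced map $\operatorname{Ext}^j_S(F_*R,S)\to M$. Then $\kappa$ is a contraction.

Iterating $\theta$ identifies $\operatorname{Ext}^j_S(F^e_*R,S)$ with $F^e_*M$. By naturality, the map $R\to F^e_*R$ given by $z\mapsto gz^{p^e}$ induces $u\mapsto\kappa^e(gu)$ on Ext. It induces $gF^e$ on local cohomology. Localize at $P$ and apply local duality over $S_P$. $\square$

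**Lemma 3.2.** *Given $t$ and $\delta$, there are $r$ and $C_0$ with the following property. If $S$ is as in Section 2 and $I$ is generated by $t$ forms of degree at most $\delta$, then each $\operatorname{Ext}^j_S(S/I,S)$ is generated by at most $r$ elements with degrees in $[-C_0,C_0]$.*

*Proof.* By [AH, Theorem B and Corollary B], the generators of $I$ lie in a subalgebra $A=K[g_1,\dots,g_s]$, where the $g_k$ form a regular sequence of forms of degree at most $\delta$. The number $s$ is bounded in terms of $t$ and $\delta$, independently of $K$ and $n$. Let $I_0\subseteq A$ be the ideal with the same generators. Since $S$ is flat over $A$,
$$\operatorname{Ext}^j_S(S/I,S)\cong\operatorname{Ext}^j_A(A/I_0,A)\otimes_AS.$$

Over a polynomial ring in boundedly many variables, the kernel of a matrix of bounded size and degree is generated by boundedly many vectors of bounded degree, with bounds independent of the field [DS, §1]. Passing to homogeneous components gives the same statement for the grading of $A$, whose weights lie between $1$ and $\delta$. Apply this to the first $s+1$ stages of a graded free resolution of $A/I_0$, and then to the dual complex. $\square$

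**Corollary 3.3.** *Given $t$ and $\delta$, there is an integer $B$ with the following property. Let $K$ be any field of positive characteristic and $n$ any integer. Let $f_1,\dots,f_t,g\in K[x_1,\dots,x_n]$ have degree at most $\delta$, and let $(T,\mathfrak m)$ be the localization of $K[x_1,\dots,x_n]/(f_1,\dots,f_t)$ at a prime.*

1. $\operatorname{HSL}(T)\le B$.
2. *If $\xi\in H^i_{\mathfrak m}(T)$ and $gF^e(\xi)=0$ for $0\le e\le B$, then $gF^e(\xi)=0$ for all $e$.*

*When $t=1$, the explicit number $B(1,\delta)$ of (2.1) is a bound in (1).*

*Proof.* Put $R=K[x_1,\dots,x_n]/(f_1,\dots,f_t)$. Homogenize the $f_k$ and $g$ to forms $\tilde f_k$ and $\tilde g$ of degree $\delta$, using a new variable $x_0$, and put
$$\tilde R=\overline K[x_0,\dots,x_n]/(\tilde f_1,\dots,\tilde f_t).$$
Then $\tilde R_{x_0}\cong(R\otimes_K\overline K)[x_0^{\pm1}]$. So there is a flat local map from $T$ to a local ring $T'$ of $\tilde R$, with zero-dimensional closed fiber, which takes $g$ to a unit multiple of $\tilde g$. The local cohomology of $T$ embeds in that of $T'$, compatibly with $F$. We may therefore assume that $K$ is algebraically closed and that the $f_k$ and $g$ are forms of degree $\delta$.

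Take $r$ and $C_0$ from Lemma 3.2, and put $C=2C_0+\delta$ and $B=B(r,C)$. With $S$ the polynomial ring, let
$$M=\operatorname{Ext}^j_S(R,S)(C_0+\delta).$$
Its generators have degrees in $[-C,-\delta]$, so $gM$ is generated in degrees at most $0$. The map $\kappa$ of Proposition 3.1 is a contraction of $M$.

By Corollary 2.6(1) and Proposition 3.1, the maps $F^e$ and $F^B$ have the same kernel for all $e\ge B$. This proves (1). Statement (2) follows in the same way from Corollary 2.6(2) with $N=gM$.

If $t=1$ and $f_1\ne0$, the only nonzero Ext module is $\operatorname{Ext}^1_S(R,S)=R(\delta)$. Corollary 2.6(1) applies to it directly, with $r=1$ and $C=\delta$. If $f_1=0$, then $T$ is regular and $\operatorname{HSL}(T)=0$. $\square$

For general $t$, the size of $B$ depends on that of the Ananyan–Hochster bound. Question 1.2 is the case $A=\mathbb Z$ of the next statement.

**Corollary 3.4.** *Let $R$ be a finitely generated algebra over a ring $A$. There is an integer $B$ such that, for every map from $A$ to a field $K$ of positive characteristic, every local ring of $R\otimes_AK$ has HSL number at most $B$.*

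*Proof.* A presentation of $R$ over $A$ bounds the number and the degrees of the equations of every $R\otimes_AK$. Apply Corollary 3.3. $\square$

For a single ring, exponents like those in the following corollary were found by Katzman and Sharp [KS] and by Sharp [Sh]. The new point is their uniformity.

**Corollary 3.5.** *In the notation of Corollary 3.3, suppose that $T$ is Cohen–Macaulay. Let $\mathfrak q$ be generated by a system of parameters of $T$, and let $z\in T$.*

1. *The element $z$ is in the Frobenius closure of $\mathfrak q$ if and only if $z^{p^B}\in\mathfrak q^{[p^B]}$.*
2. *If $g$ is in no minimal prime of $T$ and $gz^q\in\mathfrak q^{[q]}$ for all $q\le p^B$, then $z$ is in the tight closure of $\mathfrak q$.*

*Proof.* Write $\mathfrak q=(u_1,\dots,u_d)$ and $\xi=[z/(u_1\cdots u_d)]\in H^d_{\mathfrak m}(T)$. Since $T$ is Cohen–Macaulay, for any $w\in T$ we have $wF^e(\xi)=0$ exactly when $wz^{p^e}\in\mathfrak q^{[p^e]}$. Apply Corollary 3.3. $\square$

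**Remark 3.6.** Neither $t$ nor $\delta$ can be omitted from the bound. For $t$, the ring
$$K[x_1,\dots,x_t]/(x_1^2,\ x_2^2-x_1,\ \dots,\ x_t^2-x_{t-1})\cong K[x]/(x^{2^t})$$
is defined by quadratic equations and has HSL number $\lceil t\log_p2\rceil$.

The degree matters even for large $p$. Let $\delta=2^s+1$ with $s\ge1$, and let $p=m\delta+2$ be one of the infinitely many primes of this form. In the second local cohomology of $\mathbb F_p[x,y,z]/(z^\delta-x^\delta-y^\delta)$ at the origin, consider the nonzero classes $\xi_a=[z^{2a}/(xy)^a]$ for $0<2a<\delta$. Expanding powers of $z^\delta=x^\delta+y^\delta$ gives
$$F(\xi_a)=\binom{2am}{am}\xi_{2a}\quad\text{if }4a<\delta,\qquad F(\xi_a)=0\quad\text{if }4a>\delta.$$
The binomial coefficient is nonzero because $2am<p$. Hence $F^{s-1}(\xi_1)\ne0=F^s(\xi_1)$, and the HSL number is at least $s$.

Our last application concerns test ideals and does not use [AH]. Let $\mathfrak a$ be a nonzero ideal with $t$ generators in a polynomial ring over a perfect field. We use the following facts from [BMS].

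- For $\lambda\ge0$, the test ideal is $\tau(\mathfrak a^\lambda)=\Phi^e(\mathfrak a^{\lceil\lambda p^e\rceil})$ for $e\gg0$. It decreases as $\lambda$ increases, and $\Phi(\tau(\mathfrak a^{p\lambda}))=\tau(\mathfrak a^\lambda)$.
- For $\lambda>0$, the ideal $\tau(\mathfrak a^\mu)$ has a constant value $\tau(\mathfrak a^{\lambda-})$ for $\mu<\lambda$ close to $\lambda$. One calls $\lambda$ an *$F$-jumping number* if this value differs from $\tau(\mathfrak a^\lambda)$.
- Skoda's theorem: $\tau(\mathfrak a^\lambda)=\mathfrak a\,\tau(\mathfrak a^{\lambda-1})$ for $\lambda\ge t$.

The $F$-pure threshold of $\mathfrak a$ at a point of $V(\mathfrak a)$ is an $F$-jumping number and is at most $t$. The idea of following $\lambda$ under multiplication by $p$ is also from [BMS].

**Corollary 3.7.** *Let $\mathfrak a\ne0$ be generated by $t$ polynomials of degree at most $\delta$, in any number of variables, over a perfect field of characteristic $p$. Define $\rho$ and $c$ by (2.1) with $r=1$ and $C=t\delta$. Then every $F$-jumping number $\lambda$ of $\mathfrak a$ satisfies*
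$$p^{\rho+c}(p^b-1)\lambda\in\mathbb Z\quad\text{for some }1\le b\le\rho.$$
*In particular, for fixed $p$, $t$ and $\delta$, only finitely many numbers occur as $F$-pure thresholds of such ideals.*

*Proof.* The formation of test ideals commutes with extension of the perfect ground field, with adjoining a variable, and with localization. Homogenizing as in Corollary 3.3, we may assume that $S$ is as in Section 2 and that $\mathfrak a$ is generated by $t$ forms of degree $\delta$. By Skoda's theorem we may also assume that $0<\lambda\le t$.

Put $M=S(C)$. For $\mu\le t$, Lemma 2.2 with $h=0$ shows that the ideal $\tau(\mathfrak a^\mu)$ is generated in degrees at most $C$. As a submodule of $M$, it is therefore generated in degrees at most $0$. Thus each $\mu\in(0,t]$ gives a step
$$\tau(\mathfrak a^\mu)\subseteq\tau(\mathfrak a^{\mu-}),$$
whose quotient we call $Q(\mu)$. Distinct values of $\mu$ give disjoint steps.

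Set $\lambda_0=\lambda$ and $\lambda_{k+1}=p\lambda_k-a_k$, where $a_k$ is the least nonnegative integer for which $\lambda_{k+1}\le t$. Then $\lambda_{k+1}>0$ and $a_k\le(p-1)t$. If $a_k>0$, then $\lambda_{k+1}>t-1$. Skoda's theorem therefore gives
$$\tau(\mathfrak a^{\lambda_k})=\Phi\bigl(\mathfrak a^{a_k}\tau(\mathfrak a^{\lambda_{k+1}})\bigr),\qquad\tau(\mathfrak a^{\lambda_k-})=\Phi\bigl(\mathfrak a^{a_k}\tau(\mathfrak a^{\lambda_{k+1}-})\bigr).$$

Let $g$ be a product of $a_k$ generators of $\mathfrak a$, so that $\deg g\le(p-1)C$. If $u$ has degree $m$ in $M$, then $\Phi(gu)$ is zero or has degree in $M$ at most
$$\frac{m+C+(p-1)C+n}{p}-n-C=\frac{m+n}{p}-n.$$
So $u\mapsto\Phi(gu)$ is a contraction. It follows that $Q(\lambda_k)$ is a sum of images of contractions from $Q(\lambda_{k+1})$.

Suppose that $\lambda_c,\dots,\lambda_{c+\rho}$ are distinct. Theorem 2.5, applied with $Q_i=Q(\lambda_{\rho+c-i})$, then gives $Q(\lambda)=0$. This is impossible, since $\lambda$ is a jumping number. Hence $\lambda_i=\lambda_j$ for some $c\le i<j\le c+\rho$. Because $\lambda_k\equiv p^k\lambda$ modulo $\mathbb Z$, we obtain $p^i(p^{j-i}-1)\lambda\in\mathbb Z$, which proves the first assertion. The second follows because the thresholds lie in $(0,t]$. $\square$

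## Bibliography

[AH] T. Ananyan and M. Hochster, *Small subalgebras of polynomial rings and Stillman's conjecture*, J. Amer. Math. Soc. **33** (2020), 291–309.

[An] G. W. Anderson, *An elementary approach to L-functions mod p*, J. Number Theory **80** (2000), 291–303.

[Bl] M. Blickle, *Test ideals via algebras of $p^{-e}$-linear maps*, J. Algebraic Geom. **22** (2013), 49–83.

[BB] M. Blickle and G. Böckle, *Cartier modules: finiteness results*, J. Reine Angew. Math. **661** (2011), 85–123.

[BMS] M. Blickle, M. Mustață and K. E. Smith, *Discreteness and rationality of F-thresholds*, Michigan Math. J. **57** (2008), 43–61.

[DS] L. van den Dries and K. Schmidt, *Bounds in the theory of polynomial rings over fields. A nonstandard approach*, Invent. Math. **76** (1984), 77–91.

[HS] R. Hartshorne and R. Speiser, *Local cohomological dimension in characteristic p*, Ann. of Math. **105** (1977), 45–79.

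[Hu] C. Huneke, *The saturation of Frobenius powers of ideals*, Comm. Algebra **28** (2000), 5563–5572.

[HQ] D. T. Huong and P. H. Quy, *A sharp bound for the Frobenius test exponents in generalized Cohen–Macaulay local rings*, arXiv:2605.29544.

[KMSZ] M. Katzman, L. Ma, I. Smirnov and W. Zhang, *D-module and F-module length of local cohomology modules*, Trans. Amer. Math. Soc. **370** (2018), 8551–8580.

[KS] M. Katzman and R. Y. Sharp, *Uniform behaviour of the Frobenius closures of ideals generated by regular sequences*, J. Algebra **295** (2006), 231–246.

[KZ] M. Katzman and W. Zhang, *Multiplicity bounds in prime characteristic*, Comm. Algebra **47** (2019), 2450–2456.

[Ly] G. Lyubeznik, *F-modules: applications to local cohomology and D-modules in characteristic p > 0*, J. Reine Angew. Math. **491** (1997), 65–130.

[MM] K. Maddox and L. E. Miller, *F-depth and F-nilpotent rings: generalizations and applications*, arXiv:2609.09558.

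[MZ] M. Mustață and W. Zhang, *Estimates for F-jumping numbers and bounds for Hartshorne–Speiser–Lyubeznik numbers*, Nagoya Math. J. **210** (2013), 133–160.

[Sh] R. Y. Sharp, *Tight closure test exponents for certain parameter ideals*, Michigan Math. J. **54** (2006), 307–317.
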